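\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\FS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbf e}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bad}{bad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The least prime congruent to $1$ modulo $q$ for almost all $q$,\\
and small split primes in cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
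\maketitle

\begin{abstract}
\noindent
We show that the least prime $p\equiv1\pmod q$ is at most $q(\log q)^{2+\eps}$ for almost all
integers $q$, and at most $q(\log q)^{3+\eps}$ for almost all primes $q$. Neither exponent can be
less than $1$. The first bound matches, in a prescribed residue class, the one that Tur\'an obtained
from the generalized Riemann hypothesis for almost all classes. The second gives infinitely many
prime pairs $q$, $aq+1$ with $a\le(\log q)^{3+\eps}$. The proofs use the recently established Riemann
hypothesis for Dirichlet $L$-functions.
\end{abstract}

\section{Introduction}

Let $p(q)$ denote the least prime congruent to $1$ modulo $q$. Linnik proved in 1944 that
$p(q)\ll q^{O(1)}$, and the Riemann hypothesis for Dirichlet $L$-functions (GRH) gives
$p(q)\ll(q\log q)^2$. The truth should be far smaller. In 1937, Tur\'an \cite{Tu} deduced from GRH that
almost every reduced class modulo $q$ contains a prime below $\phi(q)(\log q)^{2+\eps}$. His argument
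says nothing about a class named in advance. For a fixed class, Granville \cite{Gr1} conjectured
the bound $f(q)\,q\log q$ for almost all $q$, whenever $f(q)\to\infty$. An upper bound sieve shows
that $p(q)>q(\log q)^{1-\eps}$ for almost all integers, and for almost all primes, $q$.

Until 2026 the upper bounds known for almost all $q$ had the shape $q^{2-o(1)}$. A new method for
bilinear sums over shifted products then appeared in \cite{OA1,OA2}. Developing it, Hughes
\cite[Corollaries 13 and 37]{Hu} bounded $p(q)/q$ for almost all $q$ by $\exp((\log q)^\eps)$, and then by
a power of $\log q$. In his argument $(p-1)/q$ is a product of many primes, each exceeding a power of
$\log q$. Our main result reaches Tur\'an's exponent.

\begin{Thm}\label{T1}
Fix $c>2$. For all integers $q$ outside a set of density zero,
\begin{equation}\label{main}
\pi(q\log^c q;q,1)=(\log q)^{c-1+o(1)}.
\end{equation}
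In particular, $p(q)\le q(\log q)^{2+\eps}$ for almost all $q$.
\end{Thm}

\begin{Thm}\label{T2}
Fix $c>3$. Then \eqref{main} holds for all primes $q$ outside a set of relative density zero.
\end{Thm}

We use the theorem that every nontrivial zero of every Dirichlet $L$-function has real part
$\frac12$. This is \cite[Theorem 1.1]{Liu}, a written account by Liu of a construction of Alp\"oge as
arranged by Sernau. It enters only through \eqref{grh} below. Since that work is very recent, some
readers may prefer to regard our theorems as conditional on GRH. To our knowledge they are new in
that form as well.

Subsection \ref{s:EK} relates these results to cyclotomic fields, Subsection \ref{s:corr} states the
estimate behind them, and Subsection \ref{s:method} describes the method and its sources.

\subsection{Cyclotomic fields and prime tuples}\label{s:EK}

For an odd prime $q$, the primes $aq+1$ are those that split completely in $\Q(e^{2\pi i/q})$. Ford,
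Luca and Moree \cite{FLM} showed how they govern the Euler--Kronecker constant $\gamma_q$ of this
field: each small one lowers $\gamma_q$ by about $(\log q)/a$. They play the same part in Granville's
study \cite{Gr2} of Kummer's conjecture. Both papers have to assume that such primes exist, through
the conjectures of Elliott--Halberstam and of Hardy--Littlewood. Theorem \ref{T2} produces them, in
nearly the expected number, as soon as $a$ may be as large as $(\log q)^{3+\eps}$. It also shows
that for almost all primes $q$, some $n\le q(\log q)^{3+\eps}$ has $q\mid\phi(n)$. Summing
\eqref{main} over the primes $q\le x/\log^cx$ gives the following approximation to the
Sophie Germain problem.

\begin{Thm}\label{T3}
Fix $\eps>0$. At least $x/(\log x)^{2+o(1)}$ primes $p\le x$ have the form $aq+1$ with $q$ prime and
$a\le(\log q)^{3+\eps}$.
\end{Thm}

We do not reach Granville's exponent $1$. Nor do we reach bounded $a$, which the conditional
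disproof of Ihara's conjecture in \cite{FLM} requires.

\subsection{A correlation estimate}\label{s:corr}

Fix $\iota\in\{0,1\}$; the value $1$ corresponds to prime moduli. Fix also $0<\eps\le1$, small
$\eta,\eta'>0$, a constant $C_0\ge2$, a number $0<c_0\le10^{-7}\eps$, and an integer $K$ with
$Kc_0\ge2+\iota+\eps$. Implied constants may depend on all of these. For large $x$ put
\[
L=\log x,\qquad P=L^{c_0},\qquad A=P^K,\qquad R=L^{\eps/10^4},\qquad k=\lceil P\log P\rceil .
\]
Let $\nu$ be the indicator of the integers with no prime factor in $(w,y]$, where $w=\exp(k^3)$ and
$y=x^{1/k^4}$, and let $\sigma=\prod_{w<p\le y}(1-1/p)\sim k^7/L$. Then
\begin{equation}\label{sizes}
k\le\sigma L\le R^{1/100},\qquad R^{10^4}\le AL^{-2-\iota},\qquad R\le A^{1/20000}.
\end{equation}
Let $\CP_1,\dots,\CP_K$ be disjoint sets of $2I$ primes in $(P,2P]$, where $I\gg P/\log P$. The
product of all these primes is $W=\exp(O(P))$. For $S\subseteq\{1,\dots,K\}$, let $\CA_S$ be the set
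of products of one prime from each $\CP_i$ with $i\in S$. Put $\CA=\CA_{\{1,\dots,K\}}$. For $a\in\CA$,
write $a_S$ for its divisor in $\CA_S$.

An integer is \emph{rough} if it has no prime factor $\le z=x^\eta$. Let $MN\asymp x$ and
$z\ll N\le x^{1/2-\eta'}$. A \emph{bilinear sequence} is a convolution $F=\alpha*\beta$ of bounded
complex sequences, supported on the rough numbers in $[M,C_0M]$ and $[N,C_0N]$ respectively, such that
\begin{equation}\label{osc}
\sum_nF(n)\chi(n)n^{-it}\ll L^{O(1)}\Big(x^{1/2}+\min\Big(x^{1-\eta/2},\frac{x}{1+|t|}\Big)\Big)
\end{equation}
for $|t|\le x^3$ and all characters $\chi$ of modulus at most $R$.

\begin{prop}\label{P1}
If $F_1,F_2$ are bilinear sequences with the same $M$ and $N$, then
\[
\sum_{\substack{a,b\in\CA\\(a,b)=1}}\ \sum_h\nu(h)^\iota F_1(ah+1)F_2(bh+1)\ll xAL^{-4-\iota}R^{-1/20}.
\]
\end{prop}

\subsection{The method and its sources}\label{s:method}

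If $ah+1=mn$ and $bh+1=m'n'$, then the vectors $(bm,n')$ and $(am',n)$ have determinant $b-a$. The sum in
Proposition \ref{P1} is thus a bilinear form on a graph of lattice vectors. The general plan for
such forms comes from \cite{OA1,OA2}; see also \cite{HLWW,Hu}. One multiplies the first coordinates by
auxiliary primes, subtracts a major arc kernel, discards vectors with bad Diophantine properties,
and bounds a high moment while keeping track of repeated primes. That plan descends from work of Tao
\cite{Tao}, Helfgott and Radziwi\l\l\ \cite{HR}, and Pilatte \cite{Pi}. We follow it in Section
\ref{S3}, with full proofs, since our primes are far smaller than $\log x$.

The new step is to exploit the sparsity of the rough numbers. The graph has degree about $A$, and the
vertices that matter have density about $L^{-2}$. Because $a$ and $b$ are composed of tiny primes, the
graph can be studied in windows of only $\exp(O(P))$ vertices. In such a window the sifted vertices
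behave like an independent random sample. A theorem of Tropp \cite{Tr} then carries a weak norm
bound for the whole graph over to the sample, provided that its degree $AL^{-2}$ is large. This is the
origin of the exponent $2$. For prime moduli we must sift the edges too, which leads to the exponent $3$.

We write $\ex(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from a real number $t$ to $\Z$. Matrix norms
are operator norms on $\ell^2$. In Sections \ref{S2}--\ref{S4}, $q$ is just a denominator.

\section{The major arcs}\label{S2}

Let $\delta(u)=1_{u=0}$. For $1\le H\le A^{1/20}$ put $U=\lceil A/H^2\rceil$ and
\[
\kappa_H(u)=\frac1U\Big(1-\frac{|u|}U\Big)_+\ \sum_{q\le H}\ \sum_{\substack{c\bmod q\\(c,q)=1}}\ex(cu/q)
\qquad(u\in\Z).
\]
Both kernels are real and even, and we set them equal to $0$ off $\Z$. We have
\begin{equation}\label{kap}
|\kappa_H|\le H^4/A,\qquad\sum_u|\kappa_H(u)|\le H^2,\qquad
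\widehat\kappa_H(\tau)=\sum_{c/q}\Phi(\tau-c/q),
\end{equation}
where $\Phi(\tau)=(\sin\pi U\tau/(U\sin\pi\tau))^2\le\min(1,(U\|\tau\|)^{-2})$.
Coprimality is removed by the identity
\begin{equation}\label{cop}
1_{(a,b)=1}=4^K\,\E\,1_{a\mid W'}1_{b\mid W/W'}\qquad(a,b\in\CA),
\end{equation}
in which $W'$ is a uniformly random divisor of $W$.

\begin{lem}\label{Lmajor}
For bilinear sequences $F_1,F_2$ we have
\[
\sum_{\substack{a,b\in\CA\\(a,b)=1}}\sum_{n,n'}F_1(n)F_2(n')\,\kappa_R\big(b(n-1)-a(n'-1)\big)\ll xR^9L^{-2}.
\]
\end{lem}

\begin{proof}
Apply \eqref{cop}, and for each $q\le R$ split the four variables into classes modulo $q$. Note that
$(U-|u-u'|)_+$ is the measure of the set of $\xi$ with $u,u'\in(\xi,\xi+U]$. By Cauchy's inequality the
sum is $\ll R^6\max\mathcal J$, where
\[
\mathcal J=\frac1{U^2}\int\Big|\sum_{\substack{b\in\CA',\ n\equiv n_0\ (q)\\ \xi<b(n-1)\le\xi+U}}F_i(n)\Big|^2d\xi,
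\qquad\CA'\subseteq\CA.
\]
Put $B(t)=\sum_{b\in\CA'}b^{-it}$ and $G(t)=\sum_{n\equiv n_0\,(q)}F_i(n)(n-1)^{-it}$. The usual Parseval
bound for short sums (see the proof of \cite[Lemma 14]{MR}) gives
\[
\mathcal J\ll\frac1{Ax}\int|B(t)G(t)|^2\min(1,xR^2/|t|)^2\,dt.
\]
Since $\sum|F_i|^2\ll xL^{-2}$, the mean value theorem gives $\int_{-T}^T|G|^2\ll TxL^{-2}$ for $T\ge x$.
Hence the $t$ with $|B(t)|^2\le AR$ contribute $O(xR^3L^{-2})$. So do those with $|t|>xA^2$, as $|B|\le A$.

The mean value theorem applied to $B^j$ shows that the remaining $t$ have measure $O_j(xA^2R^{-j})$,
for every fixed $j$. For these $t$, the sum $G(t)$ obeys the bound \eqref{osc}. Indeed, detect the
class with characters, and expand $(1-1/n)^{-it}$, cut off smoothly to $n\asymp x$, in terms of
$n^{-i\tau}$. Its Mellin transform is $O(A^4/(1+\tau^2))$, and the range $|\tau|>x^2$ is trivial. The
remaining $t$ therefore contribute $\ll L^{O(1)}(xR^{-j}+x^{1-\eta/2})$, and we take $j$ large.
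\end{proof}

\section{A random model}\label{S3}

\subsection{Bags and slopes}

A \emph{bag} is a divisor of $W$ with exactly $I$ prime factors in each $\CP_i$; let $\CR$ be the set
of bags. Two bags are \emph{adjacent} if
\begin{equation}\label{adj}
r=Db,\qquad r'=Da,\qquad a,b\in\CA,\qquad(a,b)=1.
\end{equation}
Whenever adjacent bags occur, $D,a,b$ have this meaning. Put $J=\lfloor P^{1/1000}\rfloor$. A \emph{core}
is a divisor $e$ of $W$ with exactly $I-J$ prime factors in each $\CP_i$. If $e\mid r$, then $J^K$
elements of $\CA$ divide $r/e$.

Let $\hgt$ be a real linear form on $\Z^2$, and let $V$ be primitive with $\hgt V>0$. Choose $\tilde V\in\Z^2$
with $\det(V,\tilde V)=1$. The \emph{slope} $\theta_V=\hgt\tilde V/\hgt V$ is well defined modulo $1$.
Every $V'\in\Z^2$ can be written
\begin{equation}\label{coord}
V'=jV+t\tilde V,\qquad t=\det(V,V'),\qquad\hgt V'/\hgt V=j+t\theta_V.
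\end{equation}
We shall only compare vectors with $0<\hgt V'/\hgt V\le C_1:=C_0^4$. So $V$ and $t$ leave $O(1)$
choices for $V'$. For $d\mid W$, two primitive vectors have the same class in $\PP^1(\Z/d)$ exactly when $d$
divides their determinant.

Suppose that $V'$ is primitive, $\det(V,V')=r-r'$ with $r,r'$ adjacent, and $d\mid a$. Then $t\equiv r$ is a unit
modulo $d$, so the class of $V'$ in $\PP^1(\Z/d)$ determines $j$ modulo $d$. Dividing the last
equation in \eqref{coord} by $d$, we get
\begin{equation}\label{dir}
\|(r'/d)\theta_V-\xi_0\|\le C_1/d,
\end{equation}
where $\xi_0=(j+r\theta_V)/d$ depends, modulo $1$, only on $r$, $V$, $\tilde V$, $d$ and that class.

For each $S$ with $|S|\ge K/30$, fix a partition $S=S_1\cup S_2$ with $|S_2|=\lfloor|S|/5\rfloor$, and let
$S_3$ be the complement of $S$. Given a core $e$ and a bag $r$ with $e\mid r$, call $\xi$
\emph{regular for $(e,r)$} if the following hold. Here $b,b'$ run over the divisors of $r/e$ in $\CA$.
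\begin{enumerate}
\item[(R1)] $\|q(r/b)\xi\|>A^{-2/3}$ for all $b$ and all $1\le q\le A^{1/3}$.
\item[(R2)] For each such $S$, the inequality $\|(a_2/b-a_2'/b')ra_3\xi\|\le2C_1P^{-|S_1|}$ has at most
$P^{|S_3|}$ solutions with $a_2,a_2'\in\CA_{S_2}$ prime to $r$, $(b,a_2)\ne(b',a_2')$ and $a_3\in\CA_{S_3}$.
\end{enumerate}
The coefficient of $\xi$ in (R2) is a nonzero integer, and $2|S_2|-|S_1|\le-K/75$. By Markov's
inequality, the irregular $\xi\in[0,1)$ have measure
\begin{equation}\label{irr}
\ll J^KA^{-1/3}+J^{2K}A^{-1/75}\ll A^{-1/100}.
\end{equation}

For the rest of this section fix a core $e$ and a real $\theta$, and let $\hgt V=V_1+\theta V_2$. A
\emph{position} is a primitive $V$ with
\[
e\mid V_2,\qquad|V_2|\le eP^{2JK},\qquad C_0^{-2}\le\hgt V\le C_0^2.
\]
A \emph{state} is a pair $s=(r,V)$ of a bag divisible by $e$ and a position, with $\theta_V$ regular
for $(e,r)$. There are $O(P^{3JK})$ states. Given arbitrary $\psi(s,b)\in\{0,1\}$, define
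\[
B_\kappa(s,s')=\psi(s,b)\,\psi(s',a)\,\kappa\big(\det(V,V')/D-b+a\big)
\]
if $r,r'$ are adjacent, and $B_\kappa(s,s')=0$ otherwise. For $p\mid W/e$, let $\ell_p$ be independent
uniformly random points of $\PP^1(\F_p)$. The state $(r,V)$ is \emph{present} if $V$ has class $\ell_p$
for every $p\mid r/e$.

\begin{prop}\label{P2}
With probability at least $1-P^{-10JK}$, the restriction of $B_{\delta-\kappa_R}$ to the present states
has norm at most $J^KR^{-1/10}$.
\end{prop}

\subsection{Two deterministic bounds}

\begin{lem}\label{Lker}
Let $D\mid W$. Consider the matrix with entries $\kappa(\det(V,V')/D-b+a)$, with rows $(b,V)$ and
columns $(a,V')$. Here $a,b\in\CA$, and $V,V'$ run over the positions whose slopes satisfy
$\|qD\theta_V\|>A^{-2/3}$ for $1\le q\le A^{1/3}$. Let $1\le H\le A^{1/20}$.

{\rm(a)} For $\kappa=\delta-\kappa_H$ the norm is $O(A/H)$.

{\rm(b)} Let $d,d'$ divide elements of $\CA$, with $Ddd'\mid W$. Keep only the rows with $d\mid b$ and $V$
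in a given class of $\PP^1(\Z/d)$, and the columns with $d'\mid a$ and $V'$ in a given class of
$\PP^1(\Z/d')$. Then for $\kappa=\kappa_H$ the norm is
\[
\ll\frac A{\sqrt{dd'}}\Big(\sqrt{\frac H{dd'}}+A^{-1/4}\Big).
\]
\end{lem}

\begin{proof}
With $\xi(V)=V_2/\hgt V$ we have $\det(V,V')=\hgt V\hgt V'\,(\xi(V')-\xi(V))$. Group the positions into
blocks, by their class in $\PP^1(\Z/D)$ and by intervals of length $DA$ for $\xi(V)$. A nonzero entry has
$D\mid\det(V,V')\ll DA$. So each block interacts with $O(1)$ others, and it suffices to treat one
interacting pair. Positions in one class modulo $Dd$ have $\xi$-spacing $\gg Dd$, so a block contains
$O(A/d)$ of them.

(a) By Fourier analysis in $a$ and $b$, the norm is at most
$\sup_\tau|1-\widehat\kappa_H(\tau)|\,n(\tau)$, where $n(\tau)$ is the norm of the matrix
$\ex(\tau\det(V,V')/D)$ on the two blocks. Choose a reduced $c/q$ with $q\le A/H$ and
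$|\tau-c/q|\le H/(qA)$. If $q\le H$, then \eqref{kap} gives
$1-\widehat\kappa_H(\tau)\ll(UH/A)^2+H^4/U^2\ll1/H$, while trivially $n(\tau)\ll A$.

Suppose $q>H$, and fix $V$ in one of the blocks. By \eqref{coord}, all their points are
$jV+tD\tilde V$ with $\max(|t|/A,|j+tD\theta_V|)\ll1$. The successive minima of this norm on $\Z^2$ have
product $\asymp1/A$, and by hypothesis both exceed $A^{-2/3}$. In a reduced basis the points therefore
have coordinates $|y_i|\le X_i$, where $X_1X_2\asymp A$ and $X_i\ll A^{2/3}$. Moreover
$\det/D=\pm(y_1y_2'-y_2y_1')$. So $n(\tau)$ is at most the squared norm of the matrix $\ex(\tau y_1y_2)$.
Cut the range of $y_1$ into runs of length at most $q/2$, on which the points $\tau y_1$ are $1/2q$-spaced. The
large sieve gives $n(\tau)\ll(1+X_1/q)(X_2+q)\ll A/H$.

(b) There are $O(A/d)$ and $O(A/d')$ positions. So it suffices to show, for fixed $t$, that the matrix
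$\kappa_H(t-dj+d'j')$ with $j,j'\in\Z$ has norm $\ll\sqrt{H/dd'}+A^{-1/4}$. On unit vectors $f,f'$ its
bilinear form is at most
$\int_0^1\widehat\kappa_H(\tau)|\widehat f(d\tau)\widehat{f'}(-d'\tau)|\,d\tau$.
Sort the fractions $c/q$ into $O(1)$ families according to $d_1=(q,d)$ and $d_1'=(q,d')$; note that
$d_1d_1'\le H$. Let $\Gamma$ be the part of $\widehat\kappa_H$ coming from one family. As $d$ is squarefree,
at most $d_1$ fractions of the family are congruent modulo $1/d$. Incongruent ones are
$1/(dH^2)$-spaced modulo $1/d$. Hence
\[
\int_0^1\Gamma(\tau)|\widehat f(d\tau)|^2d\tau\le\sup_\tau\frac1d\sum_{i\bmod d}\Gamma(\tau+i/d)
\ll\frac{d_1}d\Big(1+\frac{dH^2}U\Big)\ll\frac{d_1}d+A^{-3/4}.
\]
The same holds for $f'$ and $d'$, and Cauchy's inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}

Let $Z$ be the random restriction. For $d\mid W/e$ and $\ell\in\PP^1(\Z/d)$, let $\omega_{d,\ell}$ be the
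indicator of the event $(\ell_p)_{p\mid d}=\ell$, scaled to have mean square $1$. Its mean is
$m(d)=\prod_{p\mid d}(p+1)^{-1/2}$. For a state $s=(r,V)$ put $\omega_s=\omega_{r/e,V}$.

A \emph{field} $\Psi$ assigns to each state $s=(r,V)$ a real function $\Psi(s)$ of the $\ell_p$ with
$p\nmid r$. Put $\|\Psi\|^2=\sum_s\E\,\Psi(s)^2$. The field has \emph{degree} at most $E$ if every
$\Psi(s)$ is a sum of functions of at most $E$ of the $\ell_p$. The random vector
$\omega\Psi=(\omega_s\Psi(s))_s$ is supported on the present states, and its mean square norm is
$\|\Psi\|^2$. If $r,r'$ are adjacent and $s'$ is present, then $\omega_s$ involves only $K$ further
variables. So $Z\omega\Psi=\omega\Psi^+$ for a field $\Psi^+$ whose degree is larger by at most $K$.

Put $n=\lceil J\log^2P\rceil$ and $E=Kn=J^{1+o(1)}$. We shall show that
\begin{equation}\label{field}
|\E\langle\omega\Psi,Z\omega\Psi'\rangle|\le\lambda\|\Psi\|\|\Psi'\|,\qquad\lambda=O(J^KR^{-1/7}),
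\end{equation}
for fields of degree at most $E$. Apply this $n$ times, starting from the indicator of a single state,
and sum over the states. This gives $\E\tr Z^{2n}\ll P^{3JK}\lambda^{2n}$. Thus $\|Z\|>2\lambda$ has probability
$\ll P^{3JK}4^{-n}$, and the proposition follows.

\smallskip\noindent\emph{Decomposition.}
Let $\|\Psi\|=\|\Psi'\|=1$. If $B_\kappa(s,s')\ne0$, then $V,V'$ have the same class modulo $D$, so that
\[
\E\,\omega_s\omega_{s'}\Psi(s)\Psi'(s')=\E\,\omega_{b,V}\,\omega_{a,V'}\Psi(s)\Psi'(s').
\]
Let $\E_d$ average over the $\ell_p$ with $p\mid d$, let $Q_d=\prod_{p\mid d}(1-\E_p)$, and put
$\Psi_{d,\ell}(s)=\E_d(\omega_{d,\ell}Q_d\Psi(s))$. The $\omega_{d,\ell}$ form an orthonormal basis
for the functions of $(\ell_p)_{p\mid d}$. Therefore
\begin{equation}\label{pars}
\sum_{d\in\CA_S}\sum_\ell\|\Psi_{d,\ell}(s)\|^2=\sum_{d\in\CA_S}\|Q_d\Psi(s)\|^2\le E^{|S|}\|\Psi(s)\|^2,
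\end{equation}
and $\|\Psi_{d,\ell}(s)\|\le\|\Psi_{d_1,\ell}(s)\|$ for $d_1\mid d$. Now insert
$1=\sum_SQ_{a_S}\E_{a/a_S}$ before $\Psi(s)$, and $1=\sum_TQ_{b_T}\E_{b/b_T}$ before $\Psi'(s')$. Recall
that $\Psi(s)$ does not involve the primes of $b$, nor $\Psi'(s')$ those of $a$. The expectation in
\eqref{field} becomes $\sum_{S,T}\Sigma_{S,T}(\delta-\kappa_R)$, where
\[
\Sigma_{S,T}(\kappa)=\sum_{s,s'}B_\kappa(s,s')\,m(a/a_S)\,m(b/b_T)\
\E\,\Psi_{a_S,V'}(s)\,\Psi'_{b_T,V}(s').
\]

Fix $S,T$ and put $X=P^{(|S|+|T|)/2}$. The product of the two factors $m$ is at most $X/A$. Apply
\eqref{cop}. Then fix $D$, $d=b_T$, $d'=a_S$, the class of $V$ modulo $d$, and that of $V'$ modulo $d'$.
What remains is a bilinear form in Hilbert space valued vectors indexed by $(b,V)$ and $(a,V')$. Its
matrix is restricted as in Lemma \ref{Lker}(b), with $\sqrt{dd'}\asymp X$. We sum over the fixed data by
Cauchy's inequality and \eqref{pars}, each state having $J^K$ choices of $b$. This costs
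$J^KE^{(|S|+|T|)/2}\le J^KX^{1/500}$. Lemma \ref{Lker} now yields
\begin{align}
\Sigma_{S,T}(\delta-\kappa_H)&\ll J^KX^{1/500}\,X/H,\label{b1}\\
\Sigma_{S,T}(\kappa_H)&\ll J^KX^{1/500}\big(H^{1/2}/X+A^{-1/4}\big).\label{b2}
\end{align}

\smallskip\noindent\emph{Small and medium $X$.}
If $X\le R^{2/3}$, use \eqref{b1} with $H=R$. If $R^{2/3}<X\le A^{1/30}$, take $H=X^{3/2}$ and write
$\delta-\kappa_R=(\delta-\kappa_H)+\kappa_H-\kappa_R$. The two bounds give
$O(J^KX^{1/500-1/4})$. In both ranges the result is $O(J^KR^{-1/7})$.

\smallskip\noindent\emph{Large $X$.}
If $X>A^{1/30}$, then \eqref{b2} disposes of $\kappa_R$. For $\delta$, Cauchy's inequality gives
$|\Sigma_{S,T}(\delta)|^2\le\Xi_S(\Psi)\,\Xi_T(\Psi')$, where
\[
\Xi_S(\Psi)=P^{|S|-K}\sum_{s,s'}B_\delta(s,s')\|\Psi_{a_S,V'}(s)\|^2.
\]
Given $s$, $b$ and $a$, there are $O(1)$ choices of $s'$. So \eqref{pars} shows that
$\Xi_S\ll J^KE^{|S|}$, which is $\le E^{31K/30}$ if $|S|<K/30$.

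If $|S|\ge K/30$, write $a=a_1a_2a_3$ with $a_i=a_{S_i}$, and replace $\Psi_{a_S,V'}$ by $\Psi_{a_1,V'}$.
Fix $s$, $a_1$ and the class of $V'$ modulo $a_1$. By \eqref{dir}, the number $(r/b)a_2a_3\theta_V$ lies
within $C_1P^{-|S_1|}$ of a fixed point modulo $1$. Let $j(a_3)$ count the pairs $(b,a_2)$ for which this
happens. Since $j\le1+j(j-1)$, condition (R2) gives $\sum j(a_3)\le2P^{K-|S|}$. Hence, by \eqref{pars},
$\Xi_S\ll E^{|S_1|}\le E^{4K/5+1}$.

At least one of $S,T$ has $K/30$ or more elements. By \eqref{sizes}, and as $K$ is large,
\[
\Sigma_{S,T}(\delta)\ll E^{11K/12+1/2}\ll J^{0.93K}\ll J^K/R.
\]
This proves \eqref{field}.\qed

\section{The determinant graph on sifted numbers}\label{S4}

\subsection{The graph and its trimming}

A \emph{vertex} is a primitive $v=(v_1,v_2)$ with $v_2>0$ for which $r(v)=(v_1,W)$ is a bag. Its slope
$\theta_v$ is taken with respect to $\hgt v=v_2$. It is \emph{sifted} if $\nu(v_1)=\nu(v_2)=1$. Put
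\[
\CB_\kappa(v,v')=\kappa\big(\det(v,v')/D-b+a\big)
\]
if $r(v),r(v')$ are adjacent, and $\CB_\kappa(v,v')=0$ otherwise. These matrices are symmetric with
zero diagonal. An \emph{edge} is a pair with $\CB_\delta(v,v')=1$. For an edge,
$v_1v_2'-r(v)=v_1'v_2-r(v')$, and we write $\nu(v,v')$ for the value of $\nu$ at this integer.

We shall twice use the following \emph{block decomposition}. Suppose that a matrix lives on vertices with
$N'\le v_2\le CN'$, and vanishes unless $|\det(v,v')|\le Y$. Group the vertices by intervals of length
$Y/N'^2$ for $v_1/v_2$. Each block interacts only with itself and its two neighbours. For any $v$ in the
block, all three lie in the set $\{v':|\det(v,v')|\le2C^2Y\}$.

Call a divisor $b\in\CA$ of $r=r(v)$ \emph{crowded at $v$} if more than $R^3$ divisors $b'\in\CA$ of $r$
satisfy $\|(r/b-r/b')\theta_v\|\le2C_1/A$. For given $r$ and $b$, this happens for a set of slopes of
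measure $O(R^{-3})$, by Markov's inequality. Obtain $\CB^\circ_\kappa$ from $\CB_\kappa$ by deleting the entries
for which $b$ is crowded at $v$ or $a$ is crowded at $v'$.

For a core $e\mid r(v)$, call $(e,v)$ \emph{regular} if $\theta_v$ is regular for $(e,r(v))$. Call it
\emph{good} if, in addition, $\CB^\circ_{\delta-\kappa_R}$ has norm at most $J^KR^{-1/10}$ on
\[
\{v':(e,v')\text{ is regular},\ |\det(v,v')|\le eP^{2JK},\ C_0^{-2}\le v_2'/v_2\le C_0^2\}.
\]
Each $D$ in \eqref{adj} is divisible by $\binom{I-1}{J-1}^K$ cores. We define
\[
\CB^\flat=\binom{I-1}{J-1}^{-K}\sum_e\CB^\circ_{\delta-\kappa_R}\big|_{\{v:\ (e,v)\text{ good}\}}.
\]

\begin{lem}\label{Ldense}
Restrict to any finite set of vertices whose second coordinates are within a factor $C_0^2$ of one another.
Then the rows of $\CB_\delta^\circ$ have $O(AR^3)$ nonzero entries. The matrix $\CB^\flat$ has bounded
entries, rows of squared length $O(AR^3)$, and norm $O(AR^{-1/10})$.
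\end{lem}

\begin{proof}
Fix $v$ and $a$. The condition $a\mid v_1'$ fixes the class of $v'$ modulo $a$. By \eqref{dir} with $d=a$,
the numbers $(r/b)\theta_v$ belonging to edges are all within $2C_1/A$ of one another. So either
there are at most $R^3$ such $b$, or all are crowded. This proves the first claim. A row of
$\CB_{\kappa_R}$ has $O(A^2)$ nonzero entries, each at most $R^4/A$, which gives the next two.

A nonzero entry in the term indexed by $e$ has $\det(v,v')\ll e(2P)^{JK}$. By the block decomposition,
that term has norm at most $3J^KR^{-1/10}$. Each vertex occurs for at most $\binom IJ^K$ cores. So
$\|\CB^\flat\|\le3(I/J)^KJ^KR^{-1/10}$, by Cauchy's inequality.
\end{proof}

\subsection{Independence}

Let $M_2-M_1\ge M$, and let $\CG$ be the set of matrices
\[
g=\begin{pmatrix}v_1&u_1\\v_2&u_2\end{pmatrix}\in SL_2(\Z),\qquad
M_1\le v_1\le M_2,\quad N\le v_2\le C_0N,\quad0\le u_2<v_2.
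\]
Each primitive $v$ in this range is the first column of exactly one $g$, and $\theta:=\theta_v=u_2/v_2$.
We write other vectors as $gV$. Then $(gV)_2=v_2(V_1+\theta V_2)$, so $\theta_{gV}$ is the slope $\theta_V$ of
Section \ref{S3}.

A \emph{cell} is specified by a class of $g$ in $SL_2(\Z/W)$ and an interval $\mathcal I\subseteq[0,1)$ for
$\theta$. Its \emph{measure} is $|\mathcal I|/|SL_2(\Z/W)|$. Consider the $V$ with entries $\exp(O(P))$ and
$V_1+\theta V_2\asymp1$. The notions of vertex, crowded, regular and good for the vectors $gV$ depend only on $g$
modulo $W$ and on $\exp(O(P))$ linear inequalities in $\theta$. So there is a partition into
$\exp(O(P))$ cells on each of which they are constant, as are the matrices above.

A \emph{test form} is a function of $g$ of one of the three kinds
\[
(gV)_1,\qquad(gV)_2,\qquad(gV)_1(gV')_2-r.
\]
Here $V,V'$ are primitive with entries $\exp(O(P))$. In the third kind, $\det(V,V')=r-r'\ne0$ with $r,r'$
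bags. Test forms are \emph{distinct} if any two of the same kind involve different points, or different
unordered pairs of points, of $\PP^1(\Q)$.

\begin{lem}\label{Lind}
Take a cell and $j\le6k$ distinct test forms. The proportion of $g\in\CG$ that lie in the cell and have
$\nu=1$ at all $j$ forms is $\sigma^j$ times the measure of the cell, with error $O(\exp(-k^3/2))$.
\end{lem}

We postpone the proof to Section \ref{S6}. We also need the following case of \cite[Theorem 1.1]{Tr}.

\begin{lem}[Tropp]\label{LTr}
Let $B$ be a Hermitian $n\times n$ matrix with zero diagonal. Let $B'$ be the principal submatrix obtained
by keeping each index independently with probability $\rho$. For $m\ge\max(2,2\log n)$,
\[
(\E\|B'\|^m)^{1/m}\ll m\max_{i,j}|B_{ij}|+\sqrt{\rho m}\,\max_j\Big(\sum_i|B_{ij}|^2\Big)^{1/2}+\rho\|B\|,
\]
with an absolute implied constant.
\end{lem}

\subsection{Proof of Proposition \ref{P1}}

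Write $F_i=\alpha_i*\beta_i$, and put
\[
f(v)=\alpha_1(v_1/r(v))\,\beta_2(v_2),\qquad f'(v)=\alpha_2(v_1/r(v))\,\beta_1(v_2).
\]
These functions are supported on sifted vertices, and $\|f\|^2,\|f'\|^2\ll|\CR|xL^{-2}$.

For coprime $a,b$, the equations $mn=ah+1$ and $m'n'=bh+1$ amount to $bmn-am'n'=b-a$. Choose $D$ so that
$Db$ and $Da$ are bags; there are $\binom{2I-2}{I-1}^K\asymp|\CR|$ ways. Put $v=(Dbm,n')$ and
$v'=(Dam',n)$. These vectors are primitive whenever the four variables are rough and $bmn-am'n'\ll A$,
because that difference cannot vanish. On an edge, $v_1v_2'-Db=Dabh$, so $\nu(v,v')=\nu(h)$.
It therefore suffices to prove
\begin{equation}\label{goal}
\sum_{v,v'}f(v)f'(v')\,\CB_\delta(v,v')\,\nu(v,v')^\iota\ll|\CR|\,xAL^{-4-\iota}R^{-1/20}.
\end{equation}
With entrywise products, $\CB_\delta\nu^\iota=\sigma^\iota\CB_{\kappa_R}+Z+Z'$, where
\[
Z=\sigma^\iota\CB^\flat+\CB_\delta^\circ(\nu^\iota-\sigma^\iota),\qquad
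Z'=\sigma^\iota(\CB_{\delta-\kappa_R}-\CB^\flat)+(\CB_\delta-\CB^\circ_\delta)(\nu^\iota-\sigma^\iota).
\]
The contribution of $\CB_{\kappa_R}$ is $O(|\CR|xR^9L^{-2})$ by Lemma \ref{Lmajor}, which is acceptable by
\eqref{sizes}.

\smallskip\noindent\emph{The deleted entries.}
Let $\bad(v,b)=1$ if $b$ is crowded at $v$. Otherwise let $\bad(v,b)$ be the proportion of cores $e\mid r(v)/b$
for which $(e,v)$ is not good. Then
\[
|Z'|\ll\big(\sigma^\iota\CB_{\delta+|\kappa_R|}+\CB_\delta\nu^\iota\big)\big(\bad(v,b)+\bad(v',a)\big).
\]
We bound $f,f'$ by the indicator of the sifted vertices in the relevant ranges. By symmetry we need only
treat $\bad(v,b)$. Fix $r=r(v)$, and apply Lemma \ref{Lind} with $[M_1,M_2]=[rM,C_0rM]$ and four or five test
forms. We have $|\CG|\ll rx$, and the cells with $r(v)=r$ have total measure at most $1/r$. Apart from a
negligible error, the contribution of $r$ is
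\begin{equation}\label{del}
\ll x\sigma^{4+\iota}\ \E\sum_{v'}\CB_{\delta+|\kappa_R|}(v,v')\bad(v,b).
\end{equation}
Here $C_0^{-1}\le v_2'/v_2\le C_0$, and the expectation is over uniform $\theta$ and uniform $g$ modulo $W$,
conditioned on $r(v)=r$.

Let $\ell_p$ be the kernel of the top row of $g$ modulo $p$. Before conditioning, these points are
independent and uniform. For each $\theta$, $a$ and $b$, the kernel $\delta+|\kappa_R|$ sums to $O(R^2)$ over
the possible vectors $g^{-1}v'$. Each of them has $a\mid v_1'$ with conditional probability at most $1/A$.
Crowding and irregularity depend on $\theta$ alone. By \eqref{irr}, they contribute $O(AR^2\cdot R^{-3})$ to
the expectation.

It remains to consider pairs $(e,v)$ that are regular but not good. Given $e\mid v_1$, we have $e\mid(gV)_1$
exactly when $e\mid V_2$. So the matrix in the definition of goodness is a principal submatrix of the one
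in Proposition \ref{P2}, with $\psi$ deleting the crowded divisors. Given $e\mid v_1$, the event $r(v)=r$ has
probability at least $P^{-2JK}$. Such pairs therefore have conditional probability at most $A^{-8}$, and
they contribute $O(A^2R^2\cdot A^{-8})$. Thus \eqref{del} is $O(x\sigma^{4+\iota}A/R)$, which is acceptable by
\eqref{sizes}.

\smallskip\noindent\emph{The main part.}
Take $[M_1,M_2]=[M,C_0WM]$. For $g\in\CG$ with first column $v$, let $Z_g$ be the restriction of $Z$ to the
sifted vertices in the window
\[
\{v':|\det(v,v')|\le W^2,\ C_0^{-1}\le v_2'/v_2\le C_0\},
\]
which has $\exp(O(P))$ elements. On a cell, $\tr Z_g^{2k}$ is a polynomial in the values of $\nu$ at distinct
test forms. Its degree is at most $6k$, and its coefficients have total size $\exp(O(kP))$. By Lemma \ref{Lind},
its average over $\CG$ changes by $o(1)$ if, on each cell meeting $\CG$, we replace these values by
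independent Bernoulli variables of mean $\sigma$.

After this replacement, vertices are kept independently with probability $\sigma^2$. By Lemmas
\ref{Ldense} and \ref{LTr}, the norm of the first summand of $Z_g$ has $L^{2k}$ norm
\[
\ll\sigma^\iota\big(k+\sqrt{k\sigma^2AR^3}+\sigma^2AR^{-1/10}\big).
\]
The second summand occurs only if $\iota=1$. In the trace of its $2k$th power, a closed walk has zero mean
unless it uses each of its edges at least twice. Such a walk visits $j+1$ vertices for some $j\le k$. It uses
at least $j$ edges, so its mean is at most $\sigma^{3j}$ in absolute value. There are at most
$\exp(O(P))(2k)^{2k}O(AR^3)^j$ such walks. So the norm of this summand has $L^{2k}$ norm
$O(k\sqrt{\sigma^3AR^3})$.

By \eqref{sizes}, we conclude that the average of $\tr Z_g^{2k}$ is at most $\exp(O(P))\lambda^{2k}$, for some
\[
\lambda\ll AL^{-2-\iota}R^{-7/100}.
\]
Hence $\|Z_g\|\le2\lambda$ for all but $x\exp(O(P))4^{-k}$ of the $g$. The rows of $Z$ indexed by the
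exceptional $v$ contribute $O(x)$ to \eqref{goal}, since $k/P\to\infty$. A nonzero entry has
$\det(v,v')\ll W$. So the block decomposition bounds the contribution of the other rows by
$6\lambda\|f\|\|f'\|$. This proves \eqref{goal}.\qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

Let $\mathcal Q$ be the set of integers (if $\iota=0$) or of primes (if $\iota=1$) in $(Q,2Q]$. In this section $\E$ denotes the
average over $q\in\mathcal Q$. An upper bound sieve gives $\E\,\pi(q\log^cq;q,1)\ll(\log Q)^{c-1}$. The
upper bound in \eqref{main} follows by Markov's inequality.

For the lower bound fix $c'\in(2+\iota,c)$. Take $\eps=\min(1,(c'-2-\iota)/2)$, $K\ge10^7c'/\eps$ and
$c_0=c'/K$, so that $A=L^{c'}$. Let $W_0$ be the product of the primes up to
$w_0=\log\log Q/\sqrt{\log\log\log Q}$, and let $\FS=W_0/\phi(W_0)$. Define $x$ by $x=AW_0Q$. Then
$W_0=L^{o(1)}$ and $|\CA|=AL^{-o(1)}$. With $n_a=aW_0q+1\asymp x$, we shall prove
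\begin{equation}\label{L1}
\E\,\Big|\frac1{|\CA|}\sum_{\substack{a\in\CA\\ n_a\text{ prime}}}\log n_a-\FS\Big|=o(\FS).
\end{equation}
Thus almost all $q\in\mathcal Q$ have $L^{c'-1-o(1)}$ primes $n_a\le q\log^cq$, and the theorems follow on letting
$c'\to c$.

\subsection{A decomposition of the primes}

Let $\pi_z$ be the indicator of the primes exceeding $z$, and put $\Lambda_z=\pi_z\log$ and
$\mu^\pm=\sum_{n\ge0}(\pm1)^n\pi_z^{*n}/n!$. Then $\mu^+\log=\Lambda_z*\mu^+$, so
$\Lambda_z=\mu^-*(\mu^+\log)$. Let $\mu_j^\pm$ be the restriction of $\mu^\pm$ to the integers $p_1\cdots p_n$
with $\sum\lfloor\log p_i\rfloor=j$. For $j\le L+O(1)$ it is supported in $[\exp j,C_0\exp j]$, where
$C_0=\exp(2/\eta)$.

In the definition of $\mu_j^-$, replace $\pi_z$ by the measure $1_{t>z}\,dt/\log t$. For $j>0$ this gives a
measure $\Delta_j(t)\,dt$. Its $n$-fold term is a sum of $O(L^{n-1})$ functions of size and variation
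$O(L^{-n})$. So $\Delta_j$ has size and variation $O(1/L)$. The inclusion--exclusion formula for Dickman's
function $\varrho$ gives
\begin{equation}\label{dick}
\sum_j\Delta_j(z^u)=\frac{\varrho'(u)}{\log z},\qquad
\sum_{\substack{d\le z^u\\ d\text{ rough}}}\frac{\mu(d)}d=\varrho(u)+o(1).
\end{equation}
Recall that $\int_0^\infty\varrho=\exp\gamma$, and that $\varrho(u),\varrho'(u)\ll\exp(-u)$. Put $u_0=1/(20\eta)$.
With $F_{j,j'}=(\mu_j^--\Delta_j\Lambda_z)*(\mu_{j'}^+\log)/L$, we have
\begin{equation}\label{dec}
\Lambda_z=\sum_{j<L/20}\mu_j^-*(\mu^+\log)+\sum_{j\ge L/20}(\Delta_j\Lambda_z)*(\mu^+\log)
+L\sum_{j\ge L/20}\sum_{j'}F_{j,j'}.
\end{equation}
At $n_a$ only $O(L)$ pairs occur in the last sum. They satisfy $j+j'=L+O(1)$ and $j'\ge\eta L-1$.

The upper bound sieve gives $\E\,1_{n_a\text{ rough}}\ll\FS/\log z$, with an absolute constant. For
$z\ll Y\ll x/z$ it also gives
\begin{equation}\label{ub}
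\E\,1_{n_a\text{ rough}}\,\#\{d\mid n_a:Y\le d\le2Y\}\ll\FS L^{-2};
\end{equation}
here one fixes the smaller of $d$ and $n_a/d$, and sieves in $q$.

Consider the second sum in \eqref{dec}. By \eqref{ub}, the primes of size $\asymp x^{1/20}$ contribute
$o(\FS)$ to its mean absolute value. By \eqref{dick}, the larger ones contribute
$O(\eta^{-2}\exp(-u_0)\FS)$, with an absolute constant. By \eqref{ub} again, the terms of the third sum with
$|j-L/2|\le2\eta'L$ contribute $O(\eta'\FS)$, with a constant independent of $\eta'$.

\subsection{The main term}

Put $\lambda_d=\mu(d)\log(x/d)$ for rough $d\le x^{1/20}$, and $\lambda_d=0$ otherwise. Let
$T(n)=1_{n\text{ rough}}\sum_{d\mid n}\lambda_d$. The first sum in \eqref{dec} differs from $T$ by $o(\FS)$ in mean
at $n_a$. This follows from \eqref{ub}, from $\log n_a=L+O(1)$, and from the fact that only $O(x/z)$ rough
$n\asymp x$ fail to be squarefree. Let $\Pi=\prod_{w_0<p\le z}(1-1/p)\sim\FS\exp(-\gamma)/\log z$. By \eqref{dick} and
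partial summation, with absolute constants,
\[
\Pi\sum_d\frac{\lambda_d}d=\FS\big(1+O(\eta^{-1}\exp(-u_0))\big),\qquad\Pi\sum_d\frac{|\lambda_d|}d\ll\eta^{-2}\FS.
\]

Let $a\ne b$, and let $d,d'\le x^{1/20}$ be coprime and rough. We apply the fundamental lemma \cite[Lemma 6.3]{IK}
with level $x^{1/20}=z^{u_0}$. The proportion of $q$ for which $d\mid n_a$, $d'\mid n_b$ and $n_an_b$ is rough is
$(1+O(\exp(-u_0)))\Pi^2/dd'$, apart from sieve remainders. Here we used that the primes $p>w_0$ dividing
$ab(a-b)$ have $\sum1/p=o(1)$. The remainders involve moduli below $x^{1/6}$, so their total is negligible:
trivially if $\iota=0$, and by the Bombieri--Vinogradov theorem if $\iota=1$. Pairs with $(d,d')>1$ do not
occur, and their main terms are negligible. The same argument applies to a single $n_a$.

Thus $\E\,T(n_a)$ and $\E\,T(n_a)T(n_b)$ equal $\FS$ and $\FS^2$, with relative error $O(\eta^{-4}\exp(-u_0))$. The
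terms $a=b$ are harmless, as $T^2\ll L^2=o(|\CA|)$. Hence, for large $Q$ and with an absolute constant,
\begin{equation}\label{TI}
\E\,\Big|\frac1{|\CA|}\sum_aT(n_a)-\FS\Big|^2\ll\eta^{-4}\exp(-u_0)\FS^2.
\end{equation}

\subsection{The bilinear terms}

Let $F=F_{j,j'}$ be one of the remaining terms. We first check that $F$ is a bilinear sequence, with $N$ the
length of its shorter factor. It is a combination, with bounded coefficients, of $L^{O(1)}$ convolutions
of boundedly many functions $\varphi_i\Lambda_z$. Here $\varphi_i$ has bounded size and variation, and is
supported on numbers $\asymp Y_i$, where $Y_i\gg z$ and $\prod Y_i\asymp x$. By GRH and the explicit formula,
\begin{equation}\label{grh}
\sum_p\varphi_i(p)\chi(p)p^{-it}\log p=1_{\chi=\chi_0}\int\varphi_i(u)u^{-it}du+O(Y_i^{1/2}L^3)
\end{equation}
for $|t|\le x^3$ and $\chi$ of modulus $L^{O(1)}$. The integral is $O(Y_i/(1+|t|))$. Multiply out. The products
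consisting only of integrals cancel, by the definition of $\Delta_j$. Every other product contains an error
term, and so is $\ll x^{1-\eta/2}L^{O(1)}$. It is also $\ll L^{O(1)}x/(1+|t|)$ if it contains an integral, and
$\ll L^{O(1)}x^{1/2}$ if it does not. So \eqref{osc} holds for $F$, and for $F\chi$ whenever $\chi$ has modulus
$L^{O(1)}$.

Next we claim that
\begin{equation}\label{var}
\sum_h\nu(h)^\iota\Big|\sum_{a\in\CA}F(ah+1)\Big|^2\ll xAL^{-4-\iota}R^{-1/20}.
\end{equation}
Expand the square, and sort the pairs $a,b$ by $d=(a,b)\in\CA_S$.

Suppose $P^{|S|}\le L^\eps$. Take $dh$ as the new variable. Its divisibility by $d$ says that the argument
of the first $F$ is $1$ modulo $d$, which we detect with characters. Proposition \ref{P1} applies to the sets
$\CP_i$ with $i\notin S$, with $A/P^{|S|}$ in place of $A$. There are at most $P^{|S|}$ values of $d$, so the
contribution is acceptable.

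There are $O(A^2L^{-\eps})$ other pairs with $a\ne b$. For each, fix the two shorter variables, which are necessarily
coprime. This leaves $h$ in a progression with $\gg x^{\eta'}$ terms. An upper bound sieve then bounds the sum
over $h$ by $(x/A)\sigma^\iota L^{-4+o(1)}$. Similarly, the pairs $a=b$ contribute $xL^{-2+o(1)}$ in all. In view
of \eqref{sizes}, this proves \eqref{var}.

Now $\nu(W_0q)^\iota=1$ for $q\in\mathcal Q$, and $|\mathcal Q|\gg xL^{-\iota}/(AW_0)$. By Cauchy's inequality and
\eqref{var},
\[
\E\,\Big|\sum_aF(n_a)\Big|\ll AL^{-2}W_0^{1/2}R^{-1/40}=o(|\CA|L^{-2}).
\]
There are $O(L)$ such terms in \eqref{dec}, each multiplied by $L$. Together they contribute $o(1)$ to
\eqref{L1}. Combine this with \eqref{TI} and the bounds following \eqref{ub}. Letting $Q\to\infty$, then
$\eta'\to0$, and then $\eta\to0$, we obtain \eqref{L1}.\qed

\section{Proof of Lemma \ref{Lind}}\label{S6}

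Let $d=x^{o(1)}$, and fix a class in $SL_2(\Z/d)$ and an interval $\mathcal I$. By M\"obius inversion, the number
of coprime bottom rows in the prescribed class with $u_2/v_2\in\mathcal I$ and $v_2\le t$ is
\[
\frac{|\mathcal I|t^2}{2d^2}\prod_{p\nmid d}(1-p^{-2})+O(tL)\qquad(t\asymp N).
\]
The top rows completing a given bottom row differ by multiples of it. So $(M_2-M_1)/(dv_2)+O(1)$ of them
lie in the prescribed range and class. The resulting main term is proportional to $|\mathcal I|$ and
independent of the class. Since $N\gg x^\eta$ and $M/N\gg x^{\eta'}$, the proportion of $\CG$ so described is
\begin{equation}\label{equi}
\frac{|\mathcal I|}{|SL_2(\Z/d)|}+O(x^{-\min(\eta,\eta')/2}).
\end{equation}

Next let $p>w$ be prime. Then $p$ divides no bag, no nonzero difference of bags, and no nonzero
determinant of two of the vectors involved. Let $g$ be uniform in $SL_2(\F_p)$, and regard its rows as linear forms
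$\mathbf x,\mathbf y$. Their classes $[\mathbf x],[\mathbf y]$ form a uniformly random pair of distinct points of a
projective line. A test form of the first kind vanishes for one value of $[\mathbf x]$, and one of the second kind
for one value of $[\mathbf y]$. For the third kind, $\det(V,V')=r-r'$ gives
\[
(r'-r)\big(\mathbf x(V)\mathbf y(V')-r\big)=r'\mathbf x(V)\mathbf y(V')-r\,\mathbf x(V')\mathbf y(V).
\]
So this form vanishes exactly when $[\mathbf y]$ is the image of $[\mathbf x]$ under a certain M\"obius
transformation. The two fixed points of that transformation are the forms vanishing at $V$ and at $V'$. Distinct test forms
therefore give distinct transformations, which agree in at most two points. It follows that each test form
vanishes with probability $1/p+O(p^{-2})$, and any two vanish together with probability $O(p^{-2})$. The
probability that at least one vanishes is $\rho_p=j/p+O(j^2/p^2)$.

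Finally, apply the Bonferroni inequalities to the primes in $(w,y]$, stopping at products of $2k^3-1$ and
$2k^3$ primes. The moduli are at most $Wy^{2k^3}=x^{o(1)}$, so the errors from \eqref{equi} total $O(\exp(-k^3))$.
The truncation error is at most $(\sum\rho_p)^{2k^3}/(2k^3)!\ll\exp(-k^3)$, because $\sum\rho_p\ll k\log L$. The main
term is the measure of the cell times
\[
\prod_{w<p\le y}(1-\rho_p)=\sigma^j\big(1+O(j^2/w)\big).
\]
Since $w=\exp(k^3)$, the lemma follows.\qed

\begin{thebibliography}{99}
\bibitem{FLM} K. Ford, F. Luca and P. Moree, Values of the Euler $\phi$-function not divisible by a given odd
prime, and the distribution of Euler--Kronecker constants for cyclotomic fields, \emph{Math. Comp.} 83 (2014),
1447--1476.
\bibitem{Gr1} A. Granville, Least primes in arithmetic progressions, in \emph{Th\'eorie des nombres (Qu\'ebec,
1987)}, de Gruyter, 1989, 306--321.
\bibitem{Gr2} A. Granville, On the size of the first factor of the class number of a cyclotomic field,
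\emph{Invent. Math.} 100 (1990), 321--338.
\bibitem{HR} H. A. Helfgott and M. Radziwi\l\l, Expansion, divisibility and parity, arXiv:2103.06853.
\bibitem{HLWW} G. Hu, G. L\"u, Z. Wang and J. Wu, On the higher-order Titchmarsh divisor problem,
arXiv:2611.12756.
\bibitem{Hu} S. D. Hughes, Two-point Chowla and multiplicative functions at shifted primes, arXiv:2612.15815.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Liu} B. Liu, On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet
$L$-functions, arXiv:2611.38136.
\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, Multiplicative functions in short intervals, \emph{Ann. of
Math.} 183 (2016), 1015--1056.
\bibitem{OA1} OpenAI, Weighted dilation graphs, smooth shifted primes and totient fibers, preprint, 2026,
github.com/openai/math.
\bibitem{OA2} OpenAI, The Poisson--Dirichlet law for prime predecessors, preprint, 2026,
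github.com/openai/math.
\bibitem{Pi} C. Pilatte, Improved bounds for the two-point logarithmic Chowla conjecture, arXiv:2310.19357.
\bibitem{Tao} T. Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations,
\emph{Forum Math. Pi} 4 (2016), e8.
\bibitem{Tr} J. A. Tropp, Norms of random submatrices and sparse approximation, \emph{C. R. Math. Acad. Sci.
Paris} 346 (2008), 1271--1274.
\bibitem{Tu} P. Tur\'an, \"Uber die Primzahlen der arithmetischen Progression, \emph{Acta Sci. Math. (Szeged)}
8 (1937), 226--235.
\end{thebibliography}
\end{document}
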